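\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\def\d{\mathrm{d}}
\def\rk{\mathrm{rk}}
\def\tr{\mathrm{tr}}
\def\im{\mathrm{im}\,}
\def\Id{\mathrm{Id}}
\def\Ric{\mathrm{Ric}}
\def\Hess{\mathrm{Hess}\,}
\def\T{\mathrm{T}}
\def\e{\varepsilon}
\def\f{\varphi}
\def\RM{\mathbb{R}}
\def\CM{\mathbb{C}}
\def\SM{\mathbb{S}}
\def\HM{\mathbb{H}}
\def\h{\mathfrak{h}}
\def\so{\mathfrak{so}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Non-generic holonomy without compactness]{Conformally related metrics with non-generic holonomy: the local and the complete case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
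We classify the pairs of conformally related non-homothetic Riemannian metrics with non-generic holonomy in dimension $n\ge3$, assuming neither compactness nor completeness. Apart from triple warped products, the Calabi Ansatz and pairs of K\"ahler metrics in dimension $4$, there are three families: cones, warped extensions of conformally flat pairs, and K\"ahler pairs built from a harmonic function on hyperbolic $3$-space and a K\"ahler manifold of dimension $n-4$. These three families disappear when both metrics are complete. Thus for $n\ne4$ the local geometries found by Moroianu on compact manifolds are the only ones on complete manifolds. For $n=4$ this fails, as we show by an example on $\RM\times\SM^3$.
\end{abstract}
\maketitle

\section{Introduction}

The holonomy of a Riemannian metric on a connected $n$-manifold is called {\em non-generic}, or {\em reduced}, when the restricted holonomy group is smaller than $\mathrm{SO}(n)$. A conformal change with non-constant factor usually destroys this property, and one would like to know all the exceptions.

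On compact manifolds they were determined by Moroianu \cite[Thm. 5.1 and Thm. 6.3]{m}, building on work with Madani and Pilca \cite{mmp}. Up to a finite covering, the two metrics form a triple warped product, or an ambik\"ahler structure in dimension $4$ (they are K\"ahler for opposite orientations, cf. \cite{acg}), or they come from the Calabi Ansatz. Later work has kept the manifold compact and replaced the second metric by a Weyl connection, closed in \cite{bfm} and not necessarily closed in \cite{mp}.

Without compactness, several pieces of the problem have been studied. Brinkmann \cite{br} described the conformally related Einstein metrics. Conformally Einstein products are treated in \cite{cl,kr}, and conformally Einstein K\"ahler metrics in \cite{dm}. Tashiro \cite{ta} proved that the product structures of two conformally related non-homothetic complete Riemannian products commute. On the other hand, the inversion of $\CM^m\setminus\{0\}$ shows that the compact list cannot be the whole local answer, as observed in \cite{mmp}.

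Our main result, Theorem \ref{main}, removes the compactness hypothesis and puts no other in its place. Three families have to be added to the list:
\begin{itemize}
\item {\em conical pairs}, consisting of a cone with reduced holonomy and of the corresponding cylinder or inverted cone;
\item {\em M\"obius pairs}, obtained from two conformally flat product metrics by changing the fibres of a common warped product decomposition;
\item {\em LeBrun pairs}, consisting of two K\"ahler metrics with non-commuting complex structures, which extend the hyperbolic Ansatz of \cite{lb} to all even dimensions $n\ge6$.
\end{itemize}
In dimension $4$ one must also allow two scalar-flat K\"ahler metrics with the same orientation. As in \cite{m}, we regard the K\"ahler pairs in dimension $4$ as one class of the list and do not parametrize them further.

We then show in Theorem \ref{complete} that none of the three families occurs when both metrics are complete. For $n\ne4$ a complete pair is therefore a triple warped product or is locally given by the Calabi Ansatz. Dimension $4$ is a true exception: Proposition \ref{example} gives two complete, irreducible, conformally related K\"ahler metrics on $\RM\times\SM^3$ which are not ambik\"ahler.

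Here is an outline of the proofs. The integral formulas and the results on Killing forms used in \cite{m,mmp} are no longer available, so we work pointwise. The two curvature tensors differ by a term built from one symmetric endomorphism $T$, and each of them vanishes on the orthogonal complement of its holonomy algebra. This nearly determines $T$ wherever the two holonomy reductions are in general position. The metrics need not be analytic, but an argument along geodesics shows that the set of such points is empty or dense. The resulting equations can then be integrated. In the complete case the main difficulty is to exclude the LeBrun pairs, which we do by a gradient estimate in the style of Cheng and Yau \cite{cy} on the leaves of a totally geodesic foliation.

\section{Holonomy algebras}

Unless otherwise stated, $M$ is connected and simply connected, of dimension $n\ge3$. Passing to the universal cover does not change the restricted holonomy, so this is no loss. Given a metric $g=\la\cdot,\cdot\ra$, we identify vectors with $1$-forms and bilinear forms with endomorphisms, so that
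$$(X\wedge Y)Z=\la X,Z\ra Y-\la Y,Z\ra X,\qquad (X\odot Y)Z=\la X,Z\ra Y+\la Y,Z\ra X.$$
A {\em product structure} is a parallel orthogonal involution different from $\pm\Id$.

\begin{defi} A metric with reduced holonomy is of {\em type P} if it has a product structure, of {\em type K} if it is irreducible and K\"ahler, and of {\em type E} otherwise.
\end{defi}

This differs slightly from \cite{m}, since all irreducible K\"ahler metrics are here of type K. Metrics of type E are Einstein by the Berger--Simons theorem \cite[Ch. 10]{besse}. They have $n=5$ or $n\ge7$, because for $n=3,4,6$ every proper irreducible subalgebra of $\so(n)$ commutes with a complex structure. The only other fact we need about them is the following elementary one.

\begin{lemma}\label{dec} An irreducible subalgebra $\h\subsetneq\so(n)$ which contains a non-zero decomposable $2$-form commutes with an orthogonal complex structure.
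\end{lemma}
\begin{proof} Let $E$ be maximal among the subspaces with $\dim E\ge2$ and $\Lambda^2E\subset\h$. As a $\Lambda^2E$-module, $\h=\Lambda^2E\oplus\mathfrak m\oplus\h_0$ with $\mathfrak m\subset E\wedge E^\perp$ and $\h_0\subset\Lambda^2E^\perp$. Irreducibility gives $\mathfrak m\ne0$. By maximality $\mathfrak m$ contains no non-zero element $X\wedge Z$ with $X\in E$. If $\dim E\ge3$, every submodule of $E\wedge E^\perp$ has the form $E\wedge F$, so $\dim E=2$.

Let $0\ne A\in\mathfrak m$. In a suitable orthonormal basis $X,Y$ of $E$ we have $A=X\wedge u+Y\wedge v$ with $u\perp v$, both non-zero. Put $A':=[X\wedge Y,A]=Y\wedge u-X\wedge v$. Then
$$[A,A']=(|u|^2+|v|^2)X\wedge Y-2u\wedge v,\qquad [u\wedge v,A']=|v|^2X\wedge u+|u|^2Y\wedge v .$$
Since $X\wedge u\notin\h$, we get $|u|=|v|$. The conditions $u\perp v$, $|u|=|v|$ then hold in every orthonormal basis of $E$. Fixing one, we have $\mathfrak m=\{X\wedge u+Y\wedge Ju\mid u\in F\}$ for a subspace $F\subset E^\perp$ and an isometric map $J$. As $A'\in\mathfrak m$, $J$ is a complex structure on $F$. Extend it by $JX=Y$, $JY=-X$. Since $\h_0$ normalizes $\mathfrak m$, all three summands of $\h$ preserve $E\oplus F$ and commute with $J$ there. By irreducibility $E\oplus F=\RM^n$.
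\end{proof}

The K\"ahler case will rest on another piece of linear algebra.

\begin{lemma}\label{wedge} Let $p,p':A\to C$ and $q,q':B\to C$ be complex linear maps such that $p'u\wedge qv+pu\wedge q'v=0$ for all $u,v$. If $\rk_\CM q\ge2$, then $\ker p\subset\ker p'$. If moreover $\dim_\CM(\im p+\im q)\ge3$, then $p'=\lambda p$ for some $\lambda\in\CM$.
\end{lemma}
\begin{proof} The first claim is clear. For the second, note that $pu\wedge p'u\wedge qv=0$. So $pu$ and $p'u$ can only be independent if $\im q$ is a plane containing $pu$, which fails for a dense set of $u$. Hence every vector of $\im p$ is an eigenvector of the map $pu\mapsto p'u$.
\end{proof}

\section{Curvature identities}

From now on $\tilde g=e^{2\f}g=\rho^{-2}g$, and $\theta:=\d\f=-\d\rho/\rho$ is not identically zero. All identifications are made with $g$. The Levi-Civita connections satisfy
\begin{equation}\label{lc}\tilde\nabla_X=\nabla_X+\theta(X)\Id+\theta\wedge X .\end{equation}
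A $\tilde\nabla$-parallel endomorphism $Q$ thus obeys $\nabla_XQ=[X\wedge\theta,Q]$. For a product structure $S$ or a K\"ahler structure $J$ of $\tilde g$, this reads
\begin{equation}\label{dQ}\nabla_XS=SX\odot\theta-X\odot S\theta,\qquad\nabla_XJ=-JX\wedge\theta-X\wedge J\theta .\end{equation}
Define a symmetric endomorphism $T$ by
\begin{equation}\label{T}\nabla_X\theta=TX+\theta(X)\theta-\tfrac12|\theta|^2X .\end{equation}
Then
\begin{equation}\label{rho}\Hess\rho=-\rho T+\tfrac12\rho|\theta|^2\Id,\qquad \d(\rho|\theta|^2)=2\rho\,T\theta .\end{equation}

We view the curvature $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ as a symmetric operator on $2$-forms, and write $\hat L(X\wedge Y):=LX\wedge Y+X\wedge LY$ for symmetric $L$. By \cite[1.159]{besse},
\begin{equation}\label{R}\tilde R=R+\hat T,\qquad\widetilde{\Ric}=\Ric-(n-2)T-\tr(T)g .\end{equation}
Let $\h$ and $\tilde\h$ be the holonomy algebras at a point. The operator $R$ has image in $\h$, hence vanishes on $\h^\perp$, and likewise for $\tilde R$. Therefore
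\begin{equation}\label{key} R=-\hat T\ \text{ on }\tilde\h^\perp,\qquad \hat T(\tilde\h^\perp)\subset\h,\qquad\hat T(\h^\perp)\subset\tilde\h,\qquad\hat T(\h^\perp\cap\tilde\h^\perp)=0 .\end{equation}
Note that $\h^\perp$ contains every $2$-form which anticommutes with a product structure or a K\"ahler structure of $g$.

Differentiating \eqref{T} gives
\begin{equation}\label{cod}R_{X,Y}\theta=C(T)(X,Y),\quad\text{where}\quad C(L)(X,Y):=(\nabla_XL)Y-(\nabla_YL)X-\hat L(X\wedge Y)\theta .\end{equation}
For any function $b$, \eqref{dQ} yields
\begin{equation}\label{cS}C(bS)(X,Y)=b'(X)SY-b'(Y)SX,\qquad b':=\rho^{-2}\d(\rho^2b).\end{equation}

The next lemma will serve as a substitute for analyticity.

\begin{lemma}\label{cont} Let $Q$ be a $\tilde\nabla$-parallel endomorphism and $\Phi$ a tensor field depending polynomially on $Q$, $\theta$ and $\nabla$-parallel tensors. Suppose that near each point of $U:=\{\Phi\ne0\}$ one has $T=A+\beta\rho^{-2}Q$ with $\nabla A=0$ and $\beta$ constant. Then $U$ is empty or dense. Moreover, along each geodesic meeting $U$, the components of $\f,\theta,Q,T$ in a parallel frame are real analytic.
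\end{lemma}
\begin{proof} Let $\gamma$ be a geodesic with $\gamma(0)\in U$, and let $u(t)$ collect these components. Locally on $\gamma^{-1}(U)$, the triple $(\f,\theta,Q)$ solves an ordinary differential equation with entire right hand side, by \eqref{T}, and $T$ is an entire function of it. The same relations persist on any larger interval on which $u$ is analytic. So the restriction of $u$ to such an interval extends analytically across each endpoint lying in the domain of $\gamma$.

Suppose that $u$ is analytic on $[0,t_0)$ and that $\gamma(t_0)$ is defined. By the above, $\Phi\circ\gamma$ has non-zero Taylor series at $t_0$, so $\gamma((t_0,t_0+\e))\subset U$ for some $\e>0$. The restrictions of $u$ to both sides of $t_0$ then extend analytically across $t_0$. They have the same Taylor series because $u$ is smooth, so $u$ is analytic at $t_0$.

Thus $u$ is analytic everywhere, and $\gamma^{-1}(U)$ is dense. It follows that $U$ is dense in every convex open set which it meets, so $\overline U$ is open.
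\end{proof}

\section{The local models}\label{models}

\begin{defi}[\cite{m}] A {\em triple warped product} is a pair $g=g_1+g_2+\rho^2g_3$, $\tilde g=\rho^{-2}g$ on $M_1\times M_2\times M_3$, where the $(M_i,g_i)$ have positive dimension and $\rho$ is a non-constant positive function on $M_2$.
\end{defi}

\begin{defi} The pair $(g,\tilde g)$ is {\em conical} if there is a nowhere vanishing vector field $\xi$ with $\nabla\xi=\Id$ such that $\tilde g$ is a constant multiple of $|\xi|^{-2}g$ or of $|\xi|^{-4}g$.
\end{defi}

In this case $g=\d r^2+r^2h$ locally, with $r=|\xi|$. The metric $r^{-2}g$ is a cylinder, and the substitution $r\mapsto1/r$ turns $r^{-4}g$ into the cone over $h$ again. So $\tilde g$ has reduced holonomy as soon as the cone does.

\begin{lemma}\label{T0} If $T\equiv0$, then $(g,\tilde g)$ is conical.
\end{lemma}
\begin{proof} By \eqref{rho}, $k:=\rho|\theta|^2$ is a positive constant, and $\xi:=\frac2k\d\rho$ satisfies $\nabla\xi=\Id$ and $|\xi|^2=4\rho/k$.
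\end{proof}

A conformally flat reducible metric is locally a product of two space forms of opposite curvatures, or of a line and a space form \cite[1.167]{besse}. By Liouville's theorem, in any conformal chart with values in $\SM^n$ it is a constant multiple of the standard complete metric $g_\Sigma$ of
$$\SM^n\setminus\Sigma\cong\RM^n\qquad\text{or}\qquad\SM^n\setminus\Sigma\cong\HM^{k+1}\times\SM^{n-k-1},$$
where $\Sigma$ is a point or a round $k$-sphere, $0\le k\le n-2$. A pair of such metrics is thus given by two sets $\Sigma,\tilde\Sigma$.

\begin{defi}\label{mob} Let $g_0$ and $\rho^{-2}g_0$ be conformally flat metrics on $M_0\times\dots\times M_r$, $r\ge0$, with product structures $P$ and $S$. Assume that $g_0=h_0+\sum_{i\ge1}f_i^2h_i$, where $h_i$ is a metric on $M_i$ and $f_i,\rho$ are functions on $M_0$, and that $P$ and $S$ are scalar on $\T M_i$ for each $i\ge1$. A {\em M\"obius pair} is obtained by replacing $h_1,\dots,h_r$ with arbitrary metrics.
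\end{defi}

The replacement changes each Levi-Civita connection by a sum of tensors $\T M_i\otimes\T M_i\to\T M_i$, $i\ge1$. Hence $P$ and $S$ remain parallel, and $T$ is unchanged.

\begin{defi} Let $(N^{n-2},h,\omega_N)$ be K\"ahler, let $\eta=\d t+\alpha$ on $\RM\times N$ with $\d\alpha=\omega_N$, and let $F$ be a positive function of a variable $\rho>0$. The associated {\em Calabi pair} is
$$g=\rho\,h+F^{-1}\d\rho^2+F\eta^2,\qquad\tilde g=\rho^{-2}g .$$
\end{defi}

These metrics are K\"ahler, with K\"ahler forms $\d(\rho\eta)$ and $\d(\eta/\rho)$. This is the local form of the Calabi Ansatz.

For the last model, write the metric of $\HM^3$ as $g_\HM=z^{-2}(|\d w|^2+\d z^2)$, with $w=w_1+iw_2\in\CM$ and $z>0$, and let $*$ be its Hodge operator.

\begin{defi}\label{lebrun} Let $(N^{n-4},h,\omega_N)$ be K\"ahler, $n\ge6$, and let $V$ be a positive harmonic function on an open set $\Omega\subset\HM^3$. Let $\eta=\d t+\alpha$ on $\RM\times\Omega\times N$, where $\alpha$ is a $1$-form on $\Omega\times N$ with $\d\alpha=*\d V+2\omega_N$. The associated {\em LeBrun pair} is
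$$g=z^2\left(Vg_\HM+V^{-1}\eta^2+h\right),\qquad\tilde g=\rho^{-2}g,\qquad\rho=|w|^2+z^2 .$$
\end{defi}

If $N$ were a point, this would be the Ansatz of \cite{lb}. The metric $g$ by itself belongs to the general class of K\"ahler metrics with a Killing field described in \cite{pp}.

\begin{lemma} Both metrics of a LeBrun pair are K\"ahler.
\end{lemma}
\begin{proof} Declare $\d w$, $V\d z/z+i\eta$ and the $(1,0)$-forms of $N$ to be of type $(1,0)$. We have
\begin{equation}\label{int}\d(V\d z/z)+i*\d V=z^{-1}\big((V_{w_1}-iV_{w_2})\,\d w\wedge\d z+iV_z\,\d w_1\wedge\d w_2\big).\end{equation}
Neither this form nor $\omega_N$ has a $(0,2)$-part, so the structure is integrable. Its fundamental form
\begin{equation}\label{om}\omega=V\d w_1\wedge\d w_2+z\,\d z\wedge\eta+z^2\omega_N\end{equation}
is closed. Finally, $(w,z)\mapsto(\bar w,z)/\rho$ is an orientation-preserving isometry of $\HM^3$, so the same argument applies to $\tilde g$, with $z/\rho$ in place of $z$.
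\end{proof}

\section{Pairs of reducible metrics}

In this section $P$ and $S$ are product structures of $g$ and $\tilde g$, with eigenbundles $D_\pm$ and $E_\pm$. We put $D_{\e\delta}:=D_\e\cap E_\delta$ for $\e,\delta=\pm1$.

\begin{prop}\label{comm} If $PS=SP$ everywhere, then $(g,\tilde g)$ is a triple warped product near every point.
\end{prop}
\begin{proof} For sections $Z$ of $D_{\e\delta}$ and $Z'$ of $D_{-\e,-\delta}$, both $\nabla_XZ$ and $\tilde\nabla_XZ$ are orthogonal to $Z'$. By \eqref{lc}, $\theta(Z)Z'=\theta(Z')Z$. So $\theta$ vanishes on these two bundles if both are non-zero. As $\theta\not\equiv0$, after changing the signs of $P$ and $S$ we may assume $D_{--}=0$. Then $T_1:=D_{-+}=D_-$ and $T_3:=D_{+-}=E_-$ are non-zero, and $\theta$ is a section of $T_2:=D_{++}$.

The bundles $T_1\oplus T_2=E_+$ and $T_2\oplus T_3=D_+$ are integrable. So is $T_1\oplus T_3$, since for sections $Z$ of $T_1$ and $Z'$ of $T_3$ we have $\nabla_{Z'}Z\in T_1$ and $\nabla_ZZ'=\tilde\nabla_ZZ'\in T_3$. Hence locally $M=M_1\times M_2\times M_3$, with $\rho$ a function on $M_2$. By the local de Rham theorem for $g$ and $\tilde g$, the tensor $g|_{T_1}$ comes from $M_1$, the tensor $\tilde g|_{T_3}$ comes from $M_3$, and $g|_{T_2}$ is constant along $M_1$ and $M_3$.
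\end{proof}

\begin{prop}\label{noncomm} If $PS\ne SP$ somewhere, then there are constants $a,\beta$ such that
\begin{equation}\label{ab}T=aP+\beta\rho^{-2}S\end{equation}
on $M$, and $(g,\tilde g)$ is a M\"obius pair near every point of a dense open set.
\end{prop}
\begin{proof} {\em Step 1: the form of $T$.} At a point of $U:=\{[P,S]\ne0\}$, the image of $[P,S]$ is a sum of planes on which $P$ and $S$ act as non-commuting reflections. Let $\Pi$ be one of them. Its area form anticommutes with $P$ and $S$, so $\hat T$ kills it by \eqref{key}. This means that $T$ preserves $\Pi$ and is trace-free there. Hence $T':=T-aP-bS$ vanishes on $\Pi$ for some $a,b$.

Take $0\ne Y\in\Pi\cap D_{-\e}$ and $Z\in\Pi^\perp\cap D_\e$. We have $\hat P(Z\wedge Y)=0$, and all values of $\hat S$ commute with $S$. By \eqref{key}, $\hat T'(Z\wedge Y)=T'Z\wedge Y$ commutes with $S$. Since $T'Z\perp\Pi$ and $Y$ is not an eigenvector of $S$, we get $T'Z=0$. Thus $T=aP+bS$ on $U$, with smooth functions $a,b$.

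{\em Step 2: the coefficients.} By \eqref{key}, the algebraic curvature tensor $R^0:=R+a\hat P$ vanishes on $D_+\wedge D_-$ and on $E_+\wedge E_-$. The Bianchi identity shows that it splits along both decompositions. Equivalently, each of $P$ and $S$ can be moved from any of its four arguments to any other. It follows that $R^0_{PSX,Y}=R^0_{SPX,Y}$, so $R^0_{X,Y}=0$ for $X\in\im[P,S]$. On the other hand, \eqref{cod} and \eqref{cS} give
$$R^0_{X,Y}\theta=\d a(X)PY-\d a(Y)PX+b'(X)SY-b'(Y)SX .$$
Taking $X\in\Pi$ and $Y\in\Pi^\perp\ne0$, we see that $\d a$ and $b'$ vanish on $\Pi^\perp$ and that $b'=\pm\d a$. Taking $X,Y\in\Pi$, where $P\pm S$ is invertible, we get $\d a=b'=0$.

So \eqref{ab} holds locally on $U$. By Lemma \ref{cont}, $U$ is dense and \eqref{ab} persists with the same constants along geodesics. Since $P$ and $S$ are linearly independent on $U$, the constants agree on all of $M$. We have also shown that $R^0_{X,Y}\theta=0$. Hence $R^0$ is a sum of curvature tensors on the four spaces $F_{\e\delta}:=D_{\e\delta}\cap\theta^\perp$.

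{\em Step 3: the warped product.} We work near a point of $U$ where the $F_{\e\delta}$ have constant rank. Let $F=F_{\e\delta}\ne0$ and $c:=a\e+b\delta-\frac12|\theta|^2$. For a section $Z$ of $F$, \eqref{lc} and \eqref{T} give
$$\nabla_XZ\in D_\e,\qquad\nabla_XZ-\la X,Z\ra\theta\in E_\delta,\qquad\theta(\nabla_XZ)=-c\la X,Z\ra .$$
So the component of $\nabla_XZ$ orthogonal to $F$ is $\la X,Z\ra\nu$, where $\nu$ is the unique vector with
$$\nu\perp F,\qquad \nu\in D_\e,\qquad \nu-\theta\in E_\delta,\qquad \theta(\nu)=-c .$$
Thus $F^\perp$ is totally geodesic and $F$ is totally umbilical with mean curvature $\nu$. In the directions $Z\in F$ the function $b$ is constant, and the metric connection $\nabla_Z-Z\wedge\nu$ preserves $P$, $S$ and $\theta$. It therefore preserves $\nu$, that is, $\nabla_Z\nu=-|\nu|^2Z$.

Hiepko's theorem \cite{hi} (see \cite{no} for several factors) states that mutually orthogonal umbilical distributions with parallel mean curvature and totally geodesic orthogonal complements are locally tangent to the fibres of a multiply warped product. The splitting is global on a complete simply connected manifold. Hence locally $g=h_0+\sum f_i^2h_i$, with fibres $M_i$ tangent to the non-zero $F_{\e\delta}$, and $\rho$ is a function on the base $M_0$.

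{\em Step 4: the conformally flat model.} Let $\T M_i=F_{\e\delta}$. On $\T M_0\wedge\T M_i$ we have $R=-a\hat P$, which means that $\Hess f_i=-af_i(P+\e\,\Id)$ on $M_0$. Since $\d f_i=-f_i\nu\in D_\e$, the function $\kappa_i:=|\d f_i|^2+2a\e f_i^2$ is constant. Replace each $h_i$ by a metric of constant curvature $\kappa_i$. This only affects the curvature components tangent to a single fibre, where the sectional curvature becomes $(\kappa_i-|\d f_i|^2)/f_i^2=2a\e$. By Step 2 the new metric has curvature $-a\hat P$, so it is conformally flat.
\end{proof}

\section{Irreducible metrics and cones}

\begin{lemma}\label{bS} If $g$ is irreducible and $T=bS$ for a function $b$ and a product structure $S$ of $\tilde g$, then $(g,\tilde g)$ is conical.
\end{lemma}
\begin{proof} By \eqref{key}, $R$ vanishes on $E_+\wedge E_-$, so all $R_{X,Y}$ commute with $S$. Taking $X\in E_+$ and $Y\in E_-$ in \eqref{cod} and \eqref{cS} shows that $\beta:=\rho^2b$ is constant, and then $R_{X,Y}\theta=0$ for all $X,Y$. By Lemma \ref{T0} we may assume $\beta\ne0$. Put
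$$\zeta:=\d(\rho^2|\theta|^2)=2\beta S\theta-\rho^2|\theta|^2\theta,\qquad L:=\beta S-\rho^2\theta\otimes\theta,$$
and $\kappa:=2\beta(b-\la S\theta,\theta\ra)+\frac12\rho^2|\theta|^4$. From \eqref{dQ} and \eqref{T} we compute
$$\nabla\zeta=\kappa\,\Id,\qquad\nabla_XL=-\tfrac12X\odot\zeta,\qquad|\zeta|^2=2\kappa\rho^2|\theta|^2 .$$
Since $R_{X,Y}\zeta=0$, the function $\kappa$ is constant. So $2\kappa L+\zeta\otimes\zeta$ is parallel, hence scalar. It equals $2\kappa\beta S$ on the non-zero space $\{\theta,S\theta\}^\perp$, and its trace is $2\kappa\beta\,\tr S$. As $S\ne\pm\Id$, this forces $\kappa=0$.

Then $\zeta=0$, so $\rho^2|\theta|^2$ is a positive constant and $L$ is parallel, hence scalar. Therefore $\nabla(\rho^2\theta)=L-\frac12\rho^2|\theta|^2\Id=c\,\Id$ for a constant $c$, which is non-zero by irreducibility. The field $\xi:=\rho^2\theta/c$ has $\nabla\xi=\Id$, and $|\xi|/\rho$ is constant.
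\end{proof}

\begin{prop}\label{irrP} If $g$ is of type E or K and $\tilde g$ is of type P, then either $(g,\tilde g)$ is conical, or $n=4$ and both metrics are K\"ahler.
\end{prop}
\begin{proof} Let $S$ be a product structure of $\tilde g$ with $\rk E_+\le\rk E_-$.

Suppose first that $g$ is of type E. By \eqref{R}, $T$ commutes with $S$. If $X\in E_+$ and $Y\in E_-$ are eigenvectors of $T$ with eigenvalues $\lambda,\mu$, then $(\lambda+\mu)X\wedge Y\in\h$ by \eqref{key}. Lemma \ref{dec} gives $\lambda+\mu=0$. So $T=bS$, and Lemma \ref{bS} applies.

Now let $(g,I)$ be of type K, and regard the tangent spaces as complex vector spaces. The $I$-invariant bivectors are killed by the natural map to the complex exterior square, so \eqref{key} gives
\begin{equation}\label{cw}TX\wedge_\CM Y+X\wedge_\CM TY=0,\qquad X\in E_+,\ Y\in E_- .\end{equation}
If $n\ge6$, the complex span of $E_-$ has complex dimension at least $2$. Lemma \ref{wedge}, applied to $E_\pm\otimes\CM$, then provides $\lambda\in\CM$ with
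\begin{equation}\label{lam}TX=\lambda X,\qquad TY+\lambda Y\in\CM X,\qquad 0\ne X\in E_+,\ Y\in E_- .\end{equation}

{\em Case 1: $\rk E_+\ge2$.} If $n=4$, then $\tilde g$ is locally a product of surfaces, hence K\"ahler. Let $n\ge6$. If $E_+$ is a complex line at the given point, the symmetry of $T$ shows that $\lambda$ is real and that $T$ preserves $E_-$, whence $T=\lambda S$. Otherwise \eqref{lam} gives $T=\lambda S=bS+cIS$ directly. If $c\ne0$, the symmetry of $T$ forces $IS=-SI$. For independent $X,X'\in E_+$, the form $A=X\wedge IX'+IX\wedge X'$ then anticommutes with $I$ and $S$, while $\hat TA=2c(X\wedge X'+IX\wedge IX')\ne0$. This contradicts \eqref{key}. So $T=bS$ everywhere, and Lemma \ref{bS} applies.

{\em Case 2: $E_+$ is spanned by a unit vector field $e$.} Let $\cN:=(\CM e)^\perp$, $k:=\theta(e)$ and $\xi:=\rho e$. By \eqref{lc},
\begin{equation}\label{de}\nabla_Xe=\la X,e\ra\theta-kX,\qquad\nabla\xi=\rho(e\wedge\theta-k\,\Id).\end{equation}
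So $\xi$ is conformal, and $\mathcal L_\xi I\ne0$ exactly on the set $U$ where the $\cN$-component of $\theta$ is non-zero.

Assume $U\ne\emptyset$ and $n\ge6$. From \eqref{lam} and the symmetry of $T$ we get $T=bS+c\,Ie\otimes Ie$ with real functions $b,c$. For $Z\in\cN$, \eqref{key} gives $R_{e,Z}=0$. Then \eqref{cod}, \eqref{cS} and \eqref{de} yield
$$0=\la C(T)(e,Z),Ie\ra=c\la\nabla_e(Ie),Z\ra-c\la\nabla_Z(Ie),e\ra=c\la I\theta,Z\ra .$$
Thus $T=bS$ on $U$, and $\rho^2b$ is locally constant there, as in the proof of Lemma \ref{bS}. By Lemma \ref{cont}, $T=bS$ on $M$, and Lemma \ref{bS} applies again.

Assume $U\ne\emptyset$ and $n=4$. Where the self-dual Weyl tensor $W^+$ is non-zero, $I$ spans its simple eigenline, so the conformal field $\xi$ preserves $I$. Hence $W^+=0$ on $U$. The local reflections in the line factor of $\tilde g$ show that $W^-=0$ on $U$ too. A conformally flat K\"ahler surface is locally a product of two surfaces of opposite constant curvatures \cite{tanno}. So on $U$ we have $R=-\hat A$ with $A$ parallel. Also $\tilde R=\beta\rho^{-2}\hat S$ with $\beta$ locally constant, since $\tilde g$ is locally the product of a line and a space form. Thus $T=A+\beta\rho^{-2}S$, and $U$ is dense by Lemma \ref{cont}. Then $g$ is conformally flat everywhere, hence locally symmetric and reducible, a contradiction.

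Assume finally $U=\emptyset$, so that $\theta=ke+lIe$. The K\"ahler form satisfies $\mathcal L_\xi\omega=-2\rho k\,\omega$, so $\rho k$ is constant. It is non-zero, for otherwise $\CM e$ would be parallel by \eqref{de}. For $Z,Z'\in\cN$ we have $\la\nabla_Z\theta,Z'\ra=-k^2\la Z,Z'\ra-kl\la IZ,Z'\ra$, and the symmetry of $\nabla\theta$ gives $l=0$. Hence $\nabla\xi=-\rho k\,\Id$ and $|\xi|=\rho$, so the pair is conical.
\end{proof}

\begin{prop}\label{EE} Let $g$ be of type E. Then $\tilde g$ is not K\"ahler. If $\tilde g$ is of type E, the pair is conical.
\end{prop}
\begin{proof} If both metrics are of type E, then $T=\lambda\,\Id$ by \eqref{R}. Where $\lambda\ne0$, \eqref{key} gives $\h^\perp\subset\tilde\h$. But the subalgebra generated by $\h^\perp$ is a non-zero ideal of the simple algebra $\so(n)$, whereas $\tilde\h\ne\so(n)$. So $T=0$, and Lemma \ref{T0} applies.

Suppose that $(\tilde g,J,\tilde\omega)$ is K\"ahler, so that $n\ge8$. We work where $\theta\ne0$, and denote by $\pi$ the projection onto the span of $\theta$ and $J\theta$. We claim that $T=\mu\,\Id+\lambda\pi$. This is due to Derdzinski and Maschler \cite{dm}, and we recall the argument. Put $\tau:=1/\rho$. The Einstein condition for $g=\tau^{-2}\tilde g$ reads $\widetilde{\Ric}+(n-2)\tau^{-1}\tilde\nabla\d\tau=k\tilde g$ for some function $k$. So $\tilde\nabla\d\tau$ is $J$-invariant, and its associated $(1,1)$-form $\sigma=\frac12\d(J\d\tau)$ is closed. As the Ricci form is closed,
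$$(2-n)\tau^{-2}\d\tau\wedge\sigma=\d k\wedge\tilde\omega .$$
Wedging with $\d\tau$ gives $\d k\wedge\d\tau=0$, and then $\d\tau\wedge(\sigma-c\,\tilde\omega)=0$ for some function $c$. Thus $\sigma-c\,\tilde\omega$ is a multiple of $\d\tau\wedge J\d\tau$, and the claim follows from \eqref{R}.

If $\mu\ne0$, then by \eqref{key} $\h$ contains all $2$-forms on $\ker\pi$ which anticommute with $J$. These generate $\so(n-2)$, contradicting Lemma \ref{dec}. So $T=\lambda\pi$.

Consider $I:=J(\Id-2\pi)=J-2|\theta|^{-2}\theta\wedge J\theta$. For $X\in\im\pi$ we have $\nabla_XJ=0$ and $\nabla_X\theta\in\im\pi$, so $\nabla_XI=0$. For $X\in\ker\pi$ we have $\nabla_X\theta=-\frac12|\theta|^2X$ and $\nabla_X(J\theta)=\frac12|\theta|^2JX$, and \eqref{dQ} gives $\nabla_XI=0$ again. So $g$ is K\"ahler on an open set. Einstein metrics are analytic \cite[5.26]{besse}, hence $g$ is K\"ahler on $M$, a contradiction.
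\end{proof}

\section{Pairs of K\"ahler metrics}\label{skk}

In this section $(g,I)$ and $(\tilde g,J)$ are K\"ahler.

\begin{lemma}\label{four} If $n=4$, then the pair is ambik\"ahler or both metrics are scalar-flat.
\end{lemma}
\begin{proof} Suppose that $I$ and $J$ induce the same orientation. On a K\"ahler surface, $W^+$ vanishes exactly where the scalar curvature does, and elsewhere the complex structure spans its simple eigenline. So both scalar curvatures vanish at the points where $I\ne\pm J$.

These points are dense. Indeed, if $J=\pm I$ on a connected open set, then $\rho$ equals a constant $c$ there, by \eqref{dQ}. The $2$-form $\rho J\mp cI$ is conformal Killing for $g$ \cite[Lemma 4.2]{m}. Such a form is determined by a finite jet at one point \cite{se}, so it vanishes identically and $\rho\equiv c$, which is excluded.
\end{proof}

From now on $n\ge6$. We put $G:=I-J$, $K:=[I,J]$, $\cH:=\im G$ and $\cN:=\ker G$. Since $IG=-GJ$ and $JG=-GI$, the spaces $\cH$ and $\cN$ are invariant under $I$ and $J$. Recall that $I$ and $J$ induce the same orientation if and only if $\rk\, G$ is divisible by $4$.

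\begin{lemma}\label{fol} Suppose that on some open set $\cH$ has constant rank and contains $\theta$, that $G^2=-s\,\Id$ on $\cH$, and that $x$ is a positive function with $\d\log x=\frac2sIG\theta$. Then $\cH$ is totally geodesic, and $(x^{-1}g|_\cN,I|_\cN)$ induces a K\"ahler structure $(h,\omega_N)$ on the local leaf space $N$.
\end{lemma}
\begin{proof} Differentiating $GZ=0$ for a section $Z$ of $\cN$ and using \eqref{dQ}, we get
\begin{equation}\label{sff}(\nabla_XZ)_\cH=s^{-1}\big(\la IX,Z\ra G\theta-\la X,Z\ra IG\theta\big).\end{equation}
This vanishes for $X\in\cH$. It also shows that $(\nabla_ZY)_\cN=s^{-1}(\la IG\theta,Y\ra Z-\la G\theta,Y\ra IZ)$ for sections $Y$ of $\cH$. Hence $x^{-1}g|_\cN$ and $I|_\cN$ are projectable. The induced almost complex structure is integrable because $I$ is, and restricting $\d\omega=0$ to $\cN$ gives $\d\omega_N=0$.
\end{proof}

\begin{lemma}\label{rank2} On an open set where $K=0$, the component of $\theta$ in $\ker(I\mp J)$ vanishes unless this bundle has rank $2$.
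\end{lemma}
\begin{proof} The endomorphism $\nabla_XJ$ commutes with $I$ and anticommutes with $J$, so its compression to $\ker(I\mp J)$ is zero. If $\theta'$ is the component in question, \eqref{dQ} gives $JX\wedge\theta'+X\wedge J\theta'=0$ for all $X\in\ker(I\mp J)$. If the rank is at least $4$, take $X\ne0$ orthogonal to $\theta'$ and $J\theta'$.
\end{proof}

The next statement is the local counterpart of the description given in \cite{mmp}.

\begin{prop}\label{cal} If $K\equiv0$, then $\{\d\rho\ne0\}$ is dense and $(g,\tilde g)$ is a Calabi pair near each of its points.
\end{prop}
\begin{proof} By Lemma \ref{rank2}, after changing the sign of $J$ we may assume that $\cH$ has rank $2$ and contains $\theta$. Then $G=2I$ on $\cH$, and Lemma \ref{fol} applies with $s=4$ and $x=\rho$. Pairing \eqref{sff} with $\theta$ shows that $T|_\cN=0$. For $Z\in\cN$ and $X\in\cH$, the form $\hat T(Z\wedge X-IZ\wedge IX)=Z\wedge TX-IZ\wedge TIX$ is $J$-invariant by \eqref{key}. So $T$ commutes with $I$ and is scalar on $\cH$.

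By \eqref{rho}, $I\d\rho$ is a Killing field, so it is non-zero on a dense set. There $F:=|\d\rho|^2$ is locally a function of $\rho$, and $\Hess\rho$ equals $F'/2$ on $\cH$ and $F/(2\rho)$ on $\cN$. With $\eta:=I\d\rho/F$ we obtain $\d(F\eta)=2I\,\Hess\rho=F'\d\rho\wedge\eta+F\omega_N$. Hence $\d\eta=\omega_N$ and $g=\rho h+F^{-1}\d\rho^2+F\eta^2$.
\end{proof}

For the non-commuting case we introduce
$$s:=-\tfrac14\tr\,G^2,\qquad x:=\tfrac14\rho s\ge0,\qquad\xi:=\tfrac12\rho\,G\theta .$$
Equations \eqref{dQ} and \eqref{T} give, on all of $M$,
\begin{equation}\label{dxi}\d s=-K\theta,\qquad\nabla\xi=\tfrac12\rho\left(\theta\wedge J\theta-\tfrac12|\theta|^2(I+J)+GT\right).\end{equation}

\begin{prop}\label{leb} Assume that $K\not\equiv0$ and $T\not\equiv0$. Then $(g,\tilde g)$ is a LeBrun pair near every point of a dense open set. Moreover, for a suitable sign of $J$, $\xi$ is a non-zero Killing field on $M$ and
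\begin{equation}\label{dx}\d x=I\xi,\qquad|\d x|^2=\la\d x,\d\rho\ra=x\rho|\theta|^2 .\end{equation}
\end{prop}
\begin{proof} {\em Step 1: the form of $T$.} The maps $p:=\Id-JI=-J(I+J)$ and $p':=T-JTI$ are complex linear from $(\T M,I)$ to $(\T M,J)$. By \eqref{key}, $\hat T$ sends $(X-iIX)\wedge(Y-iIY)$ to a $J$-invariant bivector. Hence $p'X\wedge pY+pX\wedge p'Y=0$ in $\Lambda^2_\CM(\T M,J)$. By Lemma \ref{wedge}, $p'$ vanishes on $\ker p$ if $\rk(I+J)\ge4$. If $\rk(I+J)\ge6$, then $p'=\lambda p$, and the identity forces $\lambda=0$. The same holds with $-I$ in place of $I$.

In particular $T=0$ where both $I\pm J$ have rank at least $6$. Lemma \ref{cont}, with $\Phi=\Lambda^5(I-J)\otimes\Lambda^5(I+J)$, shows that there are no such points.

If $K\ne0$ and $\rk\, G\le4$ at a point, then $\cH$ has dimension $4$. The restrictions of $I$ and $J$ to $\cH$ do not commute, so they are self-dual for the same orientation. Thus on $\cH$
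$$G^2=-s\,\Id,\qquad (I+J)^2=-(4-s)\,\Id,\qquad 0<s<4,$$
and $I+J$ is invertible. So $\{K\ne0\}$ is the disjoint union of the open sets $U_\pm:=\{K\ne0,\ \det(I\pm J)\ne0\}$, and $\rk(I\mp J)=4$ on $U_\pm$.

On $U_+$ we have $T=JTI$, and $T=-JTI$ on $\cN$. Thus $T|_\cN=0$, $JT=-TI$ and $IT=-TJ$. It follows that $T$ commutes with $G$. Moreover $T=GB$, where $B$ is a $2$-form on $\cH$ which commutes with $I$ and $J$, and is therefore anti-self-dual.

{\em Step 2: $\theta\in\cH$ on $U_+$.} For $Z\in\cN$ and $X\in\cH$ we have
\begin{equation}\label{mix}R_{Z,X}=IZ\wedge BX-Z\wedge IBX .\end{equation}
Indeed, both sides vanish on the forms $Z\wedge X-IZ\wedge IX$ and equal $-\hat T$ on the forms $Z\wedge X-JZ\wedge JX$, and these span $\cN\wedge\cH$. The Bianchi identity then gives $R_{Z',Z}X=2\la IZ',Z\ra BX$ for $Z'\in\cN$. So for $X,Y\in\cH$,
$$\la R_{X,Y}\theta,Z\ra=2\la J\theta,Z\ra\la BX,Y\ra .$$
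On the other hand, extending $Z$ to a section of $\cN$,
$$\la(\nabla_XT)Y,Z\ra=\la BY,G\nabla_XZ\ra=\la BY,(\nabla_XJ)Z\ra=\la BY,\theta(Z)JX+\la J\theta,Z\ra X\ra .$$
As $JB$ is symmetric, \eqref{cod} gives $\la R_{X,Y}\theta,Z\ra=-2\la J\theta,Z\ra\la BX,Y\ra$. Hence $T=0$ at the points of $U_+$ where $\theta\notin\cH$. Lemma \ref{cont}, with $\Phi=\det(I+J)\,K\otimes(G^2+s\,\Id)\theta$, shows that there are none. In the same way $\theta\in\im(I+J)$ on $U_-$.

{\em Step 3: $U_+$ is dense.} If $\theta$ vanished on $\{K\ne0\}$, then $|K|$ would be locally constant there. This set would then be closed, hence equal to $M$, which is absurd. So, changing the sign of $J$ if necessary, $\xi\ne0$ at some point of $U_+$. In particular $\rk\, G$ is divisible by $4$ everywhere. By \eqref{dxi}, $\xi$ is Killing on the interior $O$ of $\overline{U_+}$. We claim that $\xi$ and $\nabla\xi$ vanish on $\partial O$.

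A point of $\partial O$ lies in $\overline{U_+}\cap\overline{U_-}$ or in the closure of the interior of $\{K=0\}$. On that interior $\xi\equiv0$ by Lemma \ref{rank2}, since $\rk\, G\ne2$. At a point of $\overline{U_+}\cap\overline{U_-}$ we have $K=0$, and $T=JTI=-JTI$, so $T=0$. By continuity $G^3=-sG$ and $(G^2+s\,\Id)\theta=0$ there. Also $G\ne0$, since $\rk(I+J)\le4$. Hence $\theta\in\im(I-J)$, and likewise $\theta\in\im(I+J)$. These spaces are orthogonal when $K=0$, so $\theta=0$. The claim now follows from \eqref{dxi}.

Along any path, the pair $(\xi,\nabla\xi)$ of a Killing field solves a linear differential equation. A path starting at a point of $O$ where $\xi\ne0$ can therefore never reach $\partial O$, and $O=M$.

Finally, on $U_+$ we have $(IJ+JI)\theta=(s-2)\theta$, so $\d x=-\frac\rho4(K\theta+s\theta)=\frac\rho2IG\theta$. This gives \eqref{dx} on $U_+$, hence on $M$.

{\em Step 4: integration.} We work on the dense open set $U_+\cap\{\xi\ne0\}$. Put $y:=\rho-x=\frac\rho4(4-s)>0$ and $\zeta:=-I\d y=\frac\rho2(I+J)\theta$. The formula for $\nabla\zeta$ is \eqref{dxi} with $-J$ in place of $J$. Since $(I+J)T$ is symmetric, we get
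$$\d\zeta=-\rho\left(\theta\wedge J\theta+\tfrac12|\theta|^2G\right).$$
On $\cH$, the complex structure $E:=(I+J)/\sqrt{4-s}$ satisfies $EJ=IE$, and it commutes with the anti-self-dual form $\theta\wedge J\theta-\frac12|\theta|^2J$. Conjugating this form by $E$ yields
$$\d\zeta=-\rho\,E\theta\wedge IE\theta=y^{-1}\d y\wedge\zeta .$$
Thus $\log y$ is pluriharmonic for $I$, and locally $y=|w|^2$ with $w=w_1+iw_2$ holomorphic.

Set $z:=\sqrt x$, $V:=4/(\rho|\theta|^2)$ and $\eta:=I(V\d z/z)=-2\xi/|\xi|^2$. Then $\rho=|w|^2+z^2$. By \eqref{dx} and $\theta(\xi)=0$, the forms $\d w_1,\d w_2,\d z,I\d z$ are an orthogonal basis of $\cH$, each of square norm $1/V$. Together with Lemma \ref{fol}, this shows that $g$ has the form given in Definition \ref{lebrun}, with K\"ahler form \eqref{om}.

By \eqref{rho}, $\d V$ vanishes on $\cN$. Moreover $V=4x/|\xi|^2$ is $\xi$-invariant. So $V$ is a function of $(w,z)$. The equation $\d\omega=0$ now says that $\d\eta=*\d V+2\omega_N+\d z\wedge\gamma$ for some $1$-form $\gamma$. By \eqref{int} and the integrability of $I$, the real form $\d z\wedge\gamma$ has no $(0,2)$-part, so it is a multiple of $\d z\wedge\eta$. But $\xi\lrcorner\,\d\eta=0$, since $\eta$ is $\xi$-invariant and $\eta(\xi)=-2$. Hence $\d\eta=*\d V+2\omega_N$, and differentiating shows that $V$ is harmonic.
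\end{proof}

\section{The local classification}

We can now collect the results of the previous sections.

\begin{thm}\label{main} Let $g$ and $\tilde g$ be conformally related non-homothetic Riemannian metrics with reduced holonomy on a connected, simply connected manifold of dimension $n\ge3$. After possibly exchanging the two metrics, one of the following holds:
\begin{enumerate}
\item[$(i)$] both are reducible, and they form a triple warped product near every point;
\item[$(ii)$] both are reducible, and they form a M\"obius pair near every point of a dense open set;
\item[$(iii)$] $g$ is irreducible and the pair is conical;
\item[$(iv)$] $n=4$, both are K\"ahler, and either the pair is ambik\"ahler or both are scalar-flat;
\item[$(v)$] $n\ge6$, both are K\"ahler, and they form a Calabi pair near every point of a dense open set;
\item[$(vi)$] $n\ge6$, both are K\"ahler, and they form a LeBrun pair near every point of a dense open set.
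\end{enumerate}
Conversely, each model of Section \ref{models} consists of two metrics with reduced holonomy, provided in the conical case that the cone has reduced holonomy.
\end{thm}
\begin{proof} If both metrics are of type P, Propositions \ref{comm} and \ref{noncomm} give $(i)$ or $(ii)$. If exactly one is of type P, Proposition \ref{irrP} and Lemma \ref{four} give $(iii)$ or $(iv)$. If both are irreducible and one is of type E, Proposition \ref{EE} gives $(iii)$.

If both are of type K and $n=4$, Lemma \ref{four} gives $(iv)$. If both are of type K and $n\ge6$, we obtain $(iii)$, $(v)$ or $(vi)$ from Lemma \ref{T0} and Propositions \ref{cal} and \ref{leb}. The converse was checked in Section \ref{models}.
\end{proof}

\begin{rem} Case $(vi)$ is not contained in the others. In a LeBrun pair the two complex structures agree along $N$, and for $w\ne0$ they do not commute on its orthogonal complement. Since $\rho|\theta|^2=4/V$, \eqref{rho} shows that $B\ne0$ where $\d V\ne0$. By \eqref{mix}, $\h$ then contains all $I$-invariant forms in $\cN\wedge\cH$. So $g$ is irreducible, and by symmetry so is $\tilde g$. Moreover $|\d\rho|^2=4\rho/V$ is in general not a function of $\rho$, whereas it is for conical and Calabi pairs.
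\end{rem}

On the universal cover, Theorem \ref{main} applies to any two distinct closed Weyl connections with reduced holonomy, and in particular in the setting of \cite{bfm}. It makes no claim about non-closed Weyl connections.

\section{Complete metrics}

We finally determine which cases survive the assumption of completeness. The main step is the following.

\begin{prop}\label{incomplete} In the situation of Proposition \ref{leb}, the metric $g$ is not complete.
\end{prop}
\begin{proof} Assume that $g$ is complete.

{\em Step 1: $x$ has no zeros.} A zero of $x$ is a minimum, hence a zero of $\xi$. Let $M'$ be the component of the zero set of $\xi$ through this point. It is a complete totally geodesic submanifold on which $x=0$. Along $M'$, the tensor $\Hess x=I\nabla\xi$ is non-zero and parallel, with kernel $\T M'$. Differentiating \eqref{dx} at the points of $M'$ gives
$$(\Hess x)(\d\rho)=0,\qquad2(\Hess x)^2=\rho|\theta|^2\,\Hess x .$$
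So the gradient of $\sqrt\rho$ is tangent to $M'$ and has constant non-zero length there. This is impossible for a positive function on a complete manifold.

{\em Step 2: a Bochner inequality.} Now $s>0$ everywhere. By continuity and Lemma \ref{fol}, $\cH$ is a totally geodesic foliation of rank $4$ on $M$, with $\theta\in\cH$ and $T=GB$. Its leaves are complete. In the rest of the proof, $\Ric$, $\mathrm{Hess}$ and $\Delta:=\tr\,\mathrm{Hess}$ refer to the leaves.

Each leaf carries the K\"ahler structures $(g,I)$ and $(\tilde g,J)$. At the points of $U_+$ both are scalar-flat, as in Lemma \ref{four}. So $\Ric=IB_1$ and $\widetilde{\Ric}=JB_2$ with $B_1,B_2$ anti-self-dual. By \eqref{R} in dimension $4$, $IB_1-JB_2=2T=2IB-2JB$. Composition identifies $\Lambda^+\otimes\Lambda^-$ with the trace-free symmetric endomorphisms, so $\Ric=2IB$. By continuity this holds on all leaves.

The form $A:=\theta\wedge J\theta-\frac12|\theta|^2J$ on $\cH$ is anti-self-dual, and $IA$ is trace-free with eigenvalues $\pm\frac12|\theta|^2$. By \eqref{dxi},
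$$\Hess x=\tfrac12\rho\left(IA+\tfrac12|\theta|^2\Id\right)-x\,\Ric .$$
Put $f:=\log x$ and $q:=|\d f|^2$. Using \eqref{dx} we obtain
\begin{equation}\label{be}\Delta f=0,\qquad\Ric+\Hess f+\d f\otimes\d f\ge0 .\end{equation}

Where $q>0$, let $e:=\d f/\sqrt q$ and $\mu:=\Hess f(e,e)=\la\d q,\d f\ra/(2q)$. The tensor $\Hess f+\d f\otimes\d f=x^{-1}\Hess x$ is $I$-invariant. So in a unitary frame starting with $e,Ie$, the diagonal entries of $\Hess f$ are $\mu$, $\mu+q$, and twice $-\mu-\frac q2$. Thus $|\Hess f|^2\ge4\mu q+\frac32q^2$. Bochner's formula and \eqref{be} give $\frac12\Delta q\ge|\Hess f|^2-\mu q-q^2$, whence
\begin{equation}\label{boch}\Delta q\ge q^2+3\la\d q,\d f\ra .\end{equation}

{\em Step 3: the maximum principle.} Fix a leaf on which $q\not\equiv0$, and a large number $\ell$. There is a point $o$ with $q(o)>0$ such that $q\le2q(o)$ on the closed ball of radius $\ell/\sqrt{q(o)}$ about $o$. Otherwise, doubling $q$ repeatedly would produce a Cauchy sequence along which $q\to\infty$. The relations \eqref{be} and \eqref{boch} are invariant under constant rescaling of the metric, so we may assume $q(o)=1$.

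On the ball of radius $\ell$ we then have $|\d f|^2\le2$ and $\Ric+\Hess f\ge-2$. Let $r$ be the distance from $o$. The mean curvature comparison for the Bakry--\'Emery tensor \cite[Thm. 1.1]{ww} gives $\Delta r\le3/r+c_1$ on this ball, in the barrier sense. Hence $\Delta\sqrt{1+r^2}\le c_2$. Here $c_1$ and $c_2$ are absolute constants.

The function $q-\frac3\ell\sqrt{1+r^2}$ is positive at $o$ and negative where $r=\ell$. It therefore has an interior maximum, at which $q\ge1$. At that point $|\d q|\le3/\ell$ and $\Delta q\le3c_2/\ell$. For large $\ell$ this contradicts \eqref{boch}.
\end{proof}

\begin{thm}\label{complete} Let $g$ and $\tilde g$ be complete, conformally related, non-homothetic metrics with reduced holonomy on a connected manifold of dimension $n\ge3$. Then on the universal cover one of the following holds:
\begin{enumerate}
\item[$(a)$] the pair is globally a triple warped product;
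\item[$(b)$] $n\ge6$, both metrics are K\"ahler with commuting complex structures, and they form a Calabi pair near every point of the dense set $\{\d\rho\ne0\}$;
\item[$(c)$] $n=4$, both metrics are K\"ahler, and either the pair is ambik\"ahler or both are scalar-flat.
\end{enumerate}
\end{thm}
\begin{proof} We go through the proof of Theorem \ref{main}. In a conical pair, $|\xi|$ is a positive function with unit gradient, so $g$ is incomplete. Proposition \ref{incomplete} excludes the situation of Proposition \ref{leb}. In the situation of Proposition \ref{comm}, the global form of Hiepko's theorem, applied to $T_1$ and $T_3$, gives $(a)$.

It remains to exclude the situation of Proposition \ref{noncomm}. This is Tashiro's theorem \cite{ta}, of which \eqref{ab} gives a short proof. Choose a point where $\theta\ne0$ and near which the pair is a M\"obius pair. Its conformally flat model satisfies \eqref{ab} with the same constants, and has the same data $(\rho,\theta,P,S)$ at this point, up to a linear isometry. The model consists of multiples of $g_\Sigma$ and $g_{\tilde\Sigma}$, and $\Sigma\ne\tilde\Sigma$ since $\theta\ne0$. Exchanging the two metrics if necessary, we may assume $\tilde\Sigma\not\subset\Sigma$.

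Both sets have codimension at least $2$. So there is a smooth path $c:[0,1]\to\SM^n\setminus\Sigma$ which starts at the chosen point and meets $\tilde\Sigma$ only at $c(1)$. The model satisfies \eqref{ab} along $c([0,1))$ by analyticity, and its function $\rho$ tends to $0$ at $c(1)$. As $g$ is complete, there is a path $c':[0,1]\to M$ with the same Cartan development as $c$. By \eqref{dQ}, \eqref{T} and \eqref{ab}, the components of $(\rho,\theta,S)$ in parallel frames solve the same differential equation along $c$ and $c'$, with the same initial values. Hence $\rho(c'(1))=0$, which is absurd.
\end{proof}

If both metrics are scalar-flat in dimension $4$, then $1/\rho$ is harmonic. So this alternative in $(c)$ cannot occur on a compact manifold, in agreement with \cite{m}. We end by showing that it cannot be removed in the complete case. The metric below was found with the toric scalar-flat Ansatz of Joyce and Donaldson, in the form used in \cite{as}. Scalar-flat K\"ahler metrics with similar ends appear in \cite{fe}. What matters here is a conformal symmetry which exchanges the two ends.

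\begin{prop}\label{example} There is a metric $g_0$ on $\RM\times\SM^3$ such that $e^tg_0$ and $e^{-t}g_0$, where $t$ is the coordinate on $\RM$, are complete, irreducible and K\"ahler, and do not form an ambik\"ahler pair.
\end{prop}
\begin{proof} Parametrize $\SM^3\subset\CM^2$ by $\big(\sin\frac\vartheta2\,e^{i(\psi_1+\psi_2)/2},\ \cos\frac\vartheta2\,e^{i(\psi_1-\psi_2)/2}\big)$. In this proof $s:=\sin\vartheta$, $c:=\cos\vartheta$ and $D:=1+e^t+e^{-t}+s^2$. Define
$$\alpha:=(1+e^ts^2)\,\d\psi_1-c\,\d\psi_2,\qquad\beta:=s\big(e^tc\,\d\psi_1+(1+e^{-t})\,\d\psi_2\big),$$
$$g_0:=D(\d t^2+\d\vartheta^2)+D^{-1}(\alpha^2+\beta^2).$$

The contact form $\sigma:=\d\psi_1-c\,\d\psi_2$, the forms $s^2\d\psi_j$ and the tensor $\d\vartheta^2+s^2\d\psi_2^2$ are smooth on $\SM^3$. With $\gamma:=e^tc\,\sigma-(1+e^t)s^2\d\psi_2$ we have $\beta=s(D\,\d\psi_2+\gamma)$, so
$$g_0=D(\d t^2+\d\vartheta^2+s^2\d\psi_2^2)+s^2\d\psi_2\odot\gamma+D^{-1}(\alpha^2+s^2\gamma^2).$$
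This is smooth and positive definite also where $s=0$.

Put $u_1:=t-e^{-t}+\log s$ and $u_2:=\log\tan\frac\vartheta2-e^tc$. Replacing $\d\psi_j$ by $\d u_j$ in $\alpha$ and $\beta$ gives $D\,\d t$ and $D\,\d\vartheta$. Hence $D\,\d t+i\alpha$ and $D\,\d\vartheta+i\beta$ span the $(1,0)$-forms of the complex structure with holomorphic coordinates $u_j+i\psi_j$. The fundamental form of $e^tg_0$ is
$$e^t(\d t\wedge\alpha+\d\vartheta\wedge\beta)=\d\big(e^t\sigma+\tfrac12e^{2t}s^2\d\psi_1\big)+s\,\d\vartheta\wedge\d\psi_2 ,$$
which is smooth and closed. So $e^tg_0$ is K\"ahler. It is complete because $e^tg_0\ge\d t^2$ and $t$ is proper.

Next,
$$\alpha^2+\beta^2=\big(1+(2e^t+e^{2t})s^2\big)\d\psi_1^2+\big(1+(2e^{-t}+e^{-2t})s^2\big)\d\psi_2^2-c^3\,\d\psi_1\odot\d\psi_2 .$$
Thus $g_0$ is invariant under the orientation-preserving involution $(t,\vartheta,\psi_1,\psi_2)\mapsto(-t,\vartheta,\psi_2,\psi_1)$. Consequently $e^{-t}g_0$ is also complete and K\"ahler, for the same orientation.

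A reducible, complete, simply connected K\"ahler surface is a product of two simply connected real surfaces, and $\RM\times\SM^3$ is not. So both metrics are irreducible. If the pair were ambik\"ahler, one of the two metrics would have parallel complex structures of both orientations, and their composition would be a product structure.
\end{proof}

\end{document}
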